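# The Scarf–Woods formula by a single involution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scarf and Woods expressed the generating function of an affine semigroup as an alternating sum over the neighborhood complex of a lattice. We prove their theorem in about half a page, for every sublattice and every proper perturbation. The proof uses only the binomial theorem and one sign-reversing involution. It treats generic and non-generic lattices together.

## 1. The theorem

Let $\mathbb N=\{0,1,2,\dots\}$. For vectors, $x\le y$ and $x<y$ mean that the inequality holds in every coordinate, and maxima are taken coordinatewise.

Let $A$ be a $d\times n$ integer matrix with columns $a_1,\dots,a_n$. As in [SW], assume that some $l\in\mathbb R^d$ satisfies $\langle l,a_i\rangle<0$ for all $i$. For $b\in\mathbb Z^d$, the set
$$T_b=\{\xi\in\mathbb N^n: A\xi=b\}$$
is finite, since its elements satisfy $\xi_i\le\langle l,b\rangle/\langle l,a_i\rangle$. Let $\Lambda\subseteq\mathbb Z^n$ be any lattice with $A\Lambda=0$, and let $c_b$ be the number of classes of $T_b$ modulo $\Lambda$.

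Let $\varphi:\Lambda\to\mathbb R^n$ be a map such that, for all $x,y,\lambda\in\Lambda$ and all $i$:

* **(M)** if $\varphi_i(x)<\varphi_i(y)$, then $x_i\le y_i$;
* **(T)** if $\varphi_i(x)<\varphi_i(y)$, then $\varphi_i(x+\lambda)<\varphi_i(y+\lambda)$.

This covers both settings of [SW]. For generic lattices they take $\varphi(x)=x$. For other lattices they take a *proper perturbation*, meaning a map that satisfies (M) and (T) and has every $\varphi_i$ injective.

For a finite nonempty set $s\subseteq\Lambda$, put
$$W(s)=\{x\in\Lambda:\varphi(x)<\max\varphi(s)\}.$$
Call $s$ a *face* if $W(s)=\emptyset$, and a *non-face* otherwise. The faces form the *neighborhood complex* $S$. By (T), $S$ is invariant under translation by $\Lambda$. Let $\bar S$ contain one face from each translation class.

**Theorem.** *With this notation,*
$$\sum_{b\in\mathbb Z^d}c_b\,z^b=\frac{\sum_{\sigma\in\bar S}(-1)^{|\sigma|-1}z^{A\max\sigma}}{\prod_{i=1}^n(1-z^{a_i})}.\tag{1}$$

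As in [SW], the right side is expanded in geometric series, so that it equals
$$\sum_{\sigma\in\bar S}\ \sum_{u\in\mathbb N^n}(-1)^{|\sigma|-1}z^{A(\max\sigma+u)}.\tag{2}$$
The proof shows that each monomial occurs only finitely often in (2).

This contains both main theorems of [SW]. In particular, if $\Lambda=\mathbb Z^n\cap\ker A$, then $c_b=1$ on the semigroup $G=A\mathbb N^n$ and $c_b=0$ elsewhere. The left side of (1) is then $\sum_{b\in G}z^b$.

## 2. Earlier proofs, and what is new

The difficulty is to show that the complex $S_\xi=\{s\in S:\max s\le\xi\}$ has Euler characteristic 1 whenever it is nonempty. The known routes to this fact are as follows.

* **Polyhedra.** Scarf and Woods [SW] realize $S_\xi$ as the complex of bounded faces of an exponentially rescaled polyhedron, and then apply the Euler–Poincaré formula. For the proof of the realization they refer to an argument of Bárány, Scarf and Shallcross [BSS].
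* **Free resolutions.** For generic lattices, (1) follows from the resolutions of Bayer and Sturmfels [BS] and Peeva and Sturmfels [PS]. The corresponding acyclicity theorem for generic monomial ideals, and its use for deformed ideals, are due to Bayer, Peeva and Sturmfels [BPS].
* **Poset topology.** Olteanu and Welker [OW] prove contractibility without genericity. Their proof, streamlined by Madden and McGuire [MM, §6], is the simplest earlier treatment of these complexes that I know. It uses a closure-operator homotopy on the lcm-lattice, Quillen's fiber lemma and the homotopy crosscut theorem.

One could also go through abstract convex geometries. When every $\varphi_i$ is injective, $S_\xi$ can be identified with the complex of free sets of a convex geometry, and such complexes have Euler characteristic 1 (see [EJ] and [DT, §4]). This route needs the identification, the theorem on free sets, and a separate reduction for generic lattices with tied coordinates.

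**What is new** is the proof in Section 3, which to my knowledge has not appeared before. We sum over *all* nonempty sets of vertices of $S_\xi$ and cancel the non-faces in pairs. Nothing has to be proved about the structure of the faces, which is why genericity and the injectivity of the $\varphi_i$ play no role. None of the results above is used. The contribution is the argument, since the Euler characteristic itself was already known without genericity [OW].

The ingredients have precedents. Cancelling subsets by adding or removing a distinguished element is classical, as in Whitney's broken circuit theorem [Wh]. A point strictly below a maximum serves as a cone point in [OW], and plays a similar role in [BPS]. Step 2 below condenses the orbit and coset counting of [SW] into one bijection.

## 3. Proof of the theorem

Fix $b\in\mathbb Z^d$.

**Step 1.** *For every $\xi\in T_b$,*
$$\sum_{s\in S,\ \max s\le\xi}(-1)^{|s|-1}=1.\tag{3}$$

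The set $X=\{x\in\Lambda:x\le\xi\}$ contains $0$, and it is finite because $\xi-X\subseteq T_b$. By the binomial theorem,
$$\sum_{\emptyset\ne s\subseteq X}(-1)^{|s|-1}=1.$$
So it suffices to cancel the non-faces in this sum.

Fix a linear order on $X$, and let $s\subseteq X$ be a non-face. Then $W(s)$ is nonempty, and $W(s)\subseteq X$ by (M). Let $w$ be the first element of $W(s)$, and put
$$s'=\begin{cases}s\setminus\{w\}&\text{if }w\in s,\\ s\cup\{w\}&\text{if }w\notin s.\end{cases}$$
Since $\varphi(w)<\max\varphi(s)$, each coordinate of $\max\varphi(s)$ is attained at an element of $s$ other than $w$. Hence $s'$ is nonempty and $\max\varphi(s')=\max\varphi(s)$. Therefore $W(s')=W(s)$, so $s'$ is a non-face and $(s')'=s$. The terms of $s$ and $s'$ have opposite signs, and (3) follows.

**Step 2.** *The coefficient of $z^b$ in (2) is $c_b$.*

Translating $\sigma$ by an element of $\Lambda$ does not change $A\max\sigma$. So we may assume that every $\sigma\in\bar S$ contains $0$, and hence $\max\sigma\ge0$. The terms of (2) with exponent $b$ are then indexed by the pairs $(\sigma,u)\in\bar S\times\mathbb N^n$ with $\max\sigma+u\in T_b$.

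Let $R\subseteq T_b$ contain one element of each class modulo $\Lambda$. For each such pair $(\sigma,u)$, there are unique $\xi\in R$ and $\lambda\in\Lambda$ with
$$\max\sigma+u+\lambda=\xi.$$
Then $s=\sigma+\lambda$ is a face with $\max s=\xi-u\le\xi$.

Conversely, let $\xi\in R$ and let $s$ be a face with $\max s\le\xi$. We can write $s=\sigma+\lambda$ with $\sigma\in\bar S$ and $\lambda\in\Lambda$ in exactly one way, because a nonzero translation changes the maximum. Setting $u=\xi-\max s$ recovers the pair $(\sigma,u)$.

Thus $(\sigma,u)\leftrightarrow(\xi,s)$ is a bijection, with $|\sigma|=|s|$. There are finitely many pairs $(\xi,s)$, and by (3) the coefficient of $z^b$ is
$$\sum_{\xi\in R}\ \sum_{s\in S,\ \max s\le\xi}(-1)^{|s|-1}=|R|=c_b.\qquad\blacksquare$$

## 4. Complements

The proof of the theorem is complete, and nothing in this section is needed for it.

### Convergence and rationality

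Like [SW], we proved (1) by comparing coefficients. For completeness, we check when it is also an identity of convergent series or of rational functions.

Following [SW], call $\Lambda$ *generic* if, for each nonzero $\lambda\in\Lambda$ with a zero coordinate, some $\mu\in\Lambda$ satisfies $\mu<\max\{\lambda,0\}$.

Let $\prec$ be the lexicographic order. Enumerate $\Lambda$ as $x^1,x^2,\dots$, and put $\varepsilon(x)=\sum_{k:\,x^k\prec x}2^{-k}$. Then $\varepsilon:\Lambda\to[0,1)$ is strictly increasing for $\prec$. The *lexicographic perturbation* is
$$\varphi(x)=x+\varepsilon(x)(1,\dots,1).$$
It is proper, because $\varphi_i(x)<\varphi_i(y)$ holds exactly when $x_i<y_i$, or $x_i=y_i$ and $x\prec y$.

**Proposition.**

(a) *If $\Lambda$ is generic, every proper perturbation gives the same complex as the identity map.*

(b) *If $\varphi$ is proper, both sides of (1) converge absolutely and agree at every $z\in(\mathbb C\setminus\{0\})^d$ with $|z^{a_i}|<1$ for all $i$.*

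(c) *For the lexicographic perturbation, $\bar S$ is finite, so the right side of (1) is a rational function. By (a), the same holds for the unperturbed complex of a generic lattice.*

*Proof.* (a) Let $W$ be defined by a proper perturbation. If $x\in\Lambda$ and $x<\max s$, then $x\in W(s)$ by (M) and injectivity.

Conversely, let $x\in W(s)$, so that $x\le\max s$. We need a lattice point strictly below $\max s$. If $x$ is not one, then $x_i=(\max s)_i$ for some $i$. Choose $y\in s$ with $\varphi_i(x)<\varphi_i(y)$. Then $y\ne x$ and $y_i=x_i$. Genericity gives $\mu\in\Lambda$ with $\mu<\max\{x-y,0\}$, and so $\mu+y<\max\{x,y\}\le\max s$.

(b) Each element of a face $\sigma$ attains some coordinate of $\max\varphi(\sigma)$, since otherwise it would lie in $W(\sigma)$. By injectivity, $|\sigma|\le n$.

List the set $\{\max\sigma-x:x\in\sigma\}$ as an $n$-tuple $(u^1,\dots,u^n)$ of vectors in $\mathbb N^n$, repeating entries if necessary. The tuple determines $\sigma$ up to translation, and $Au^j=A\max\sigma$ for every $j$. Hence
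$$\sum_{\sigma\in\bar S}|z^{A\max\sigma}|\le\Big(\sum_{u\in\mathbb N^n}|z^{Au}|^{1/n}\Big)^n=\prod_i\big(1-|z^{a_i}|^{1/n}\big)^{-n}<\infty.$$
So (2) converges absolutely and may be regrouped by exponent.

(c) We use the usual Dickson-type subsequence argument (compare [MM, §4]). Nonempty subsets of faces are faces, so it suffices to show that only finitely many $\lambda$ have $\{0,\lambda\}\in S$.

Suppose there is an infinite sequence of distinct such vectors. Pass to a subsequence in which each coordinate is constant, or positive and strictly increasing, or negative and strictly decreasing. Let $\mu$ and $\lambda$ be its first and second terms. Put $x=\mu$ if $\mu\prec\lambda$, and $x=\lambda-\mu$ otherwise.

In a nonconstant coordinate, $x_i$ lies strictly between $0$ and $\lambda_i$. In a constant coordinate, either $x_i=\lambda_i$ and $x\prec\lambda$, or $x_i=0$ and $x\prec0$. Thus $x\in W(\{0,\lambda\})$, a contradiction. $\blacksquare$

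For an arbitrary proper perturbation, $\bar S$ can be infinite, so the series reading of (1) is needed. For example, take
$$A=\begin{pmatrix}1&1&0&0\\0&0&1&1\end{pmatrix},\qquad\Lambda=\{(p,-p,q,-q):p,q\in\mathbb Z\},\qquad\varphi(x)=x+\varepsilon(x)(1,-1,1,1).$$
Let $\lambda=(1,-1,-k,k)$ with $k\in\mathbb N$, and suppose $x=(p,-p,q,-q)\in W(\{0,\lambda\})$. The first two coordinates force $0\prec x\prec\lambda$, so $q>0$ or $q<-k$. The last two force $-k\le q\le0$. Hence no such $x$ exists, and $\{0,\lambda\}$ is a face for every $k$.

### Contractibility

The same involution also recovers the stronger conclusion of the topological proofs, that $S_\xi$ is contractible.

Write the pairs of Step 1 as $(t,t\cup\{w\})$ with $w\notin t$. Remove them from the full simplex on $X$ in order of decreasing $|W(t)|$, breaking ties by decreasing $|t|$. Consider the moment when $(t,t\cup\{w\})$ is reached, and let $r\subseteq X$ contain $t$ and differ from both members of this pair. Then $W(r)\supseteq W(t)$.

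* If this inclusion is strict, $r$ has already been removed.
* If it is an equality, the smaller member of the pair containing $r$ is $r\setminus\{w\}\supsetneq t$, so again $r$ has already been removed.

Each removal is therefore an elementary collapse, and the simplex on $X$ collapses onto $S_\xi$.
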